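\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{\bf Large data asymptotic profiles and threshold solutions for the focusing damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

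\begin{abstract}
We classify the large time behavior of global solutions to the focusing, energy-subcritical wave equation with effective time-dependent damping. The initial data decay exponentially, and no condition of size, sign or symmetry is imposed. Every global solution approaches the set of rapidly decaying self-similar solutions of the semilinear heat equation. Above the Fujita exponent, it either has a Gaussian profile or decays exactly at the self-similar rate. For a range of powers that includes the cubic equation in dimensions two and three, the second case occurs precisely on the boundary of the blow-up set, and a generic solution on the boundary of the Gaussian region converges, up to sign, to the positive self-similar solution. The proof rests on almost monotone energies whose weights solve the backward heat equation.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
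\begin{equation}\label{dw}
\begin{cases}
u_{tt}+b(t)u_t-\Delta u=|u|^{p-1}u,& t>0,\ x\in\R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x),& x\in\R^n,
\end{cases}
\end{equation}
for real-valued $u$, where $b(t)\sim(1+t)^{-\beta}$ with $-1\le\beta<1$. We ask which asymptotic profiles a global solution can have when the data are not small, and what separates decay from blow-up.

For the linear equation, damping of this strength makes solutions behave like those of the heat equation; see Matsumura \cite{Ma} for $b=1$ and Wirth \cite{Wi} for variable $b$. The nonlinear problem with small data has been studied in detail. Todorova and Yordanov \cite{TY} and Zhang \cite{Zh} identified the Fujita exponent $1+2/n$ as the critical power for the nonlinearity $|u|^p$. We refer to \cite{IO} for $|u|^{p-1}u$ and to \cite{LNZ,DLR} for variable $b$. Above this exponent small solutions have a Gaussian profile. For constant damping this is due to Gallay and Raugel \cite{GR} and Hayashi, Kaikina and Naumkin \cite{HKN}. Wakasugi \cite{Wa} proved it in all dimensions for the above class of coefficients, using scaling variables adapted to $b$. That paper is our starting point.

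For large data, the known results on profiles concern the absorbing nonlinearity $-|u|^{p-1}u$, whose energy is coercive; see \cite{INZ,Ni} and the survey in \cite{Wa22}. Local stability of self-similar solutions has also been proved for that sign, in one dimension, by Hamza \cite{Ha} and, for a beam equation, by Hamza, Wakasugi and Yoshikawa \cite{HWY}. For the focusing sign, the concavity method of Levine \cite{Le} gives sufficient conditions for blow-up. Classifications of global solutions are available for the damped Klein--Gordon equation, by Burq, Raugel and Schlag \cite{BRS} in the radial case and by C\^ote, Martel and Yuan \cite{CMY} on the line. There the limits are built from stationary solutions and are detected by the usual energy. For \eqref{dw} the relevant objects decay in time, and a scale-invariant energy is needed. To our knowledge, even for $b=1$, no decay rate or profile has been established for arbitrary global solutions of \eqref{dw}.

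The semilinear heat equation $U_t-\Delta U=|U|^{p-1}U$ suggests an answer. It has rapidly decaying self-similar solutions, found by Haraux and Weissler \cite{HW} and studied variationally by Escobedo and Kavian \cite{EK}. Kavian \cite{Kav} showed that global solutions with Gaussian-weighted data approach this set of solutions. Kawanago \cite{Kaw} proved that, along a ray of positive data, a self-similar regime separates Gaussian decay from blow-up. These works use a Lyapunov functional with the weight $e^{|x|^2/4t}$ and, for the threshold, the comparison principle. Neither tool carries over directly to \eqref{dw}.

We establish the corresponding picture for \eqref{dw}. The main difficulty is that the hyperbolic error terms in the Gaussian-weighted energy grow with $|x|$, while the energy has no sign. We write the Gaussian weight as a superposition of the functions $e^{\xi\cdot x-\tau|\xi|^2}$ and keep only small $|\xi|$. The resulting weight still solves the backward heat equation, and the hyperbolic errors become small. The cutoff spoils monotonicity, but the defect is small relative to the energy with a slightly larger cutoff. We therefore lower the cutoff once in each unit of logarithmic time, and at each step recover coercivity from the fact that the solution does not blow up. For the threshold, we replace the comparison principle by an invariant cone of almost positive differences of solutions.

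Several ingredients have earlier sources. The scaling variables are those of \cite{GR,Wa}, with a different amplitude. Energies with a single exponential weight were used for damped waves by Gallay and Joly \cite{GJ}. The absorption of error terms into a blow-up criterion is in the spirit of Hamza and Zaag \cite{HZ}. Section 4 uses an argument of Cazenave \cite{Ca}, a semigroup splitting as in \cite{GMM}, and ideas on order-preserving flows that go back to Lions \cite{Li}.

Section 2 contains the assumptions and the two main theorems. The classification is proved in Section 3, and the threshold is analyzed in Section 4.

We close with some notation. Positive constants $C,c$ may vary between occurrences, and $g\sim h$ means $ch\le g\le Ch$. We write $g_\pm=\max\{\pm g,0\}$, $\langle y\rangle=(1+|y|^2)^{1/2}$, $B_r=\{|y|<r\}$ and $\hat g(\xi)=\int e^{-iy\cdot\xi}g\,dy$. Integrals without a domain are over $\R^n$. We set
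\[
\|g\|_{H^{j,m}}^2=\sum_{|\alpha|\le j}\|\langle y\rangle^m\partial^\alpha g\|_{L^2}^2,\qquad \rho(y)=e^{|y|^2/4},
\]
and denote by $L^q_\rho$ and $H^1_\rho$ the Lebesgue and Sobolev spaces for the measure $\rho\,dy$. Finally,
\[
f(u)=|u|^{p-1}u,\qquad F(u)=\frac{|u|^{p+1}}{p+1},\qquad \kappa=\frac1{p-1},\qquad \mu=\kappa-\frac n2 .
\]
Thus $\mu<0$ exactly when $p>1+2/n$.

\section{Main results}

\noindent{\bf Assumptions}
\begin{itemize}
\item[(A1)] $b\in C^1([0,\infty))$ satisfies $b(t)\sim(1+t)^{-\beta}$ and $|b'(t)|\le C(1+t)^{-1}b(t)$ for some $\beta\in[-1,1)$.
\item[(A2)] $n\ge1$, $p>1$ and $(n-2)p<n+2$.
\item[(A3)] For some fixed $a>0$, the data belong to the Hilbert space $\cH$ with norm
\[
\|(u_0,u_1)\|_{\cH}^2=\int e^{a|x|}\big(u_0^2+|\nabla u_0|^2+u_1^2\big)dx .
\]
\item[(A4)] (For Theorem \ref{thm2} only.) $p\le5$ if $n=2$, and $p\le n/(n-2)$ if $n\ge3$.
\end{itemize}

By a solution on $[0,T)$ we mean a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ that satisfies, in the sense of distributions, both \eqref{dw} and the local energy and momentum identities
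\begin{equation}\label{laws}
\begin{aligned}
\partial_t\en_0&=\dv(u_t\nabla u)-bu_t^2,\qquad \en_0=\tfrac12(u_t^2+|\nabla u|^2)-F(u),\\
\partial_t(u_t\nabla u)&=\dv(\nabla u\otimes\nabla u)-\nabla(\en_0-u_t^2)-bu_t\nabla u .
\end{aligned}
\end{equation}

\begin{remark}
The identities \eqref{laws} follow from \eqref{dw} by mollification whenever $f(u)\in L^1_{loc}([0,T);L^2)$. This is automatic if $(n-2)p\le n$. For $n\le6$ it holds in the whole range (A2) for the solution given by Strichartz estimates. In the remaining cases we take \eqref{laws} as part of the definition.

Under (A4), $f$ is locally Lipschitz from $H^1$ to $L^2$, with or without the exponential weight. Hence \eqref{dw} is locally well posed in $H^1\times L^2$ and in $\cH$, forward and backward in time (compare \cite[Section 3.3]{Wa}). The two lifespans agree by Lemma \ref{lem_pers} below.
\end{remark}

Let
\[
\tau=\tau(t)=1+\int_0^t\frac{dt'}{b(t')},\qquad G(\tau,x)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau},
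\]
and define the set of profiles by
\[
\cS=\{\Phi\in H^1_\rho:\ \cL\Phi+f(\Phi)=0\},\qquad \cL=\Delta+\frac y2\cdot\nabla+\kappa .
\]
For $\Phi\in\cS$, the function $U_\Phi(\tau,x)=\tau^{-\kappa}\Phi(x/\sqrt\tau)$ solves $U_\tau-\Delta U=f(U)$. For a global solution $u$, let $\Omega(u)$ be the set of limit points in $L^2$ of $\tau^\kappa u(t,\sqrt\tau\,\cdot)$ as $t\to\infty$.

\begin{theorem}\label{thm1}
Assume (A1)--(A3), and let $u$ be any global solution of \eqref{dw}. Then
\begin{equation}\label{decay}
\|u(t)\|_{L^2}+\tau^{1/2}\|(\nabla u,u_t)(t)\|_{L^2}\le C\tau^{n/4-\kappa}\qquad(t\ge0).
\end{equation}
The set $\Omega(u)$ is a nonempty subset of $\cS$, compact and connected in $L^2$, and
\begin{equation}\label{conv}
\inf_{\Phi\in\Omega(u)}\|u(t)-U_\Phi(\tau)\|_{L^2}=o(\tau^{n/4-\kappa})\qquad(t\to\infty).
\end{equation}
If $p>1+2/n$, exactly one of the following holds.
\begin{itemize}
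\item[(a)] The limit $\alpha^*=\lim_{t\to\infty}\int u\,dx$ exists, and for some $\lambda_*>0$,
\[
\|u(t)-\alpha^*G(\tau)\|_{L^2}\le C\tau^{-n/4-\lambda_*}.
\]
\item[(b)] $0\notin\Omega(u)$. In particular $\|u(t)\|_{L^2}\sim\tau^{n/4-\kappa}$ for large $t$.
\end{itemize}
\end{theorem}

Let $\cB\subset\cH$ be the set of data whose solution blows up in finite time. For $p>1+2/n$, let $\cD$ and $\cT$ be the sets of data leading to (a) and (b), respectively.

We quote the following fact: if $p>1+2/n$ and (A4) holds, then $\cS$ has exactly one positive element $Q$. Existence and Gaussian decay are in \cite{HW,EK}, radial symmetry is in \cite{NS}, and uniqueness of the radial profile is in \cite{We,Ya}. For $n=1$, evenness follows from the usual reflection argument applied to $U_\Phi$, which tends to zero uniformly away from the origin as $\tau\downarrow0$.

\begin{theorem}\label{thm2}
Assume (A1)--(A4).
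\begin{itemize}
\item[(i)] The set $\cB$ is open. The constant in \eqref{decay} is uniform on bounded subsets of $\cH\setminus\cB$.
\item[(ii)] If $p>1+2/n$, then $\cD$ is an open neighborhood of $0$ and
\[
\partial\cD\subset\cT=\partial\cB .
\]
In particular $\cD\cup\cB$ is open and dense. Every ray $\{A(u_0,u_1):A>0\}$ with $u_0\ne0$ meets $\partial\cD$.
\item[(iii)] If $p>1+2/n$, then for all data in a residual, hence dense, subset of $\partial\cD$,
\[
\|u(t)\mp U_Q(\tau)\|_{L^2}=o(\tau^{n/4-\kappa})\qquad(t\to\infty)
\]
holds with one of the two signs.
\item[(iv)] If $p<1+2/n$, then $\cB$ is dense in $\cH$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) shows that, under (A4) and for $p>1+2/n$, the rate \eqref{decay} is attained. Thus the Gaussian asymptotics of \cite{Wa} do not extend to all global solutions. The uniqueness of $Q$ is used only to name the limit in (iii); the proof itself shows that the limit profiles have one sign. We do not claim that $\Omega(u)$ is a single point when it consists of sign-changing profiles. At $p=1+2/n$ we prove only Theorem \ref{thm1} and part (i).
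\end{remark}

\section{Proof of Theorem \ref{thm1}}

\subsection{Scaling variables}

Put
\[
s=\log\tau,\qquad y=\tau^{-1/2}x,\qquad u=\tau^{-\kappa}v(s,y),\qquad bu_t=\tau^{-\kappa-1}w(s,y),
\]
and
\[
D=\partial_s-\frac y2\cdot\nabla,\qquad \eps(s)=\frac1{b^2\tau},\qquad \delta(s)=\frac1{b^2}\frac{db}{dt}.
\]
In the original variables $D=\tau b\,\partial_t$. Hence \eqref{dw} becomes
\begin{equation}\label{sys}
Dv=\kappa v+w,\qquad D(\eps w)=\kappa\eps w-(1+\delta)w+\Delta v+h
\end{equation}
with $h=f(v)$. Other right-hand sides $h$ will appear for differences of solutions.

By (A1), both $\eps$ and $\delta^2/\eps$ are $O((1+t)^{\beta-1})$ if $\beta>-1$, and $O(\tau(1+t)^{-2})$ if $\beta=-1$. So there is $\sigma\in(0,1]$ with
\begin{equation}\label{small}
\sqrt\eps\le Ce^{-\sigma s},\qquad |\delta|\le Ce^{-\sigma s}\sqrt\eps,\qquad \frac{d\eps}{ds}=-\eps-2\delta .
\end{equation}
Let $\en=\frac12(\eps w^2+|\nabla v|^2)-F(v)$. The identities \eqref{laws} read
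\begin{align}
D\en&=(2\kappa+1)\en-w^2+\dv(w\nabla v),\label{id1}\\
D(\eps w\nabla v)&=\big((2\kappa+\tfrac12)\eps-1-\delta\big)w\nabla v+\dv(\nabla v\otimes\nabla v)-\nabla(\en-\eps w^2).\label{id2}
\end{align}
Directly from \eqref{sys} we also obtain, with $\tilde v=v+\eps w$,
\begin{align}
(D-2\kappa)\big(\tfrac12v^2+\eps vw\big)&=\eps w^2-\delta vw-|\nabla v|^2+vh+\tfrac12\Delta(v^2),\label{id3}\\
\tilde v_s&=\cL\tilde v+h-\eps\Delta w-\delta w.\label{id4}
\end{align}
From now on we fix
\[
m=n+2\kappa+4,\qquad X=H^{0,m-1},\qquad E(s)=\|v(s)\|_{H^{1,m}}^2+\eps(s)\|w(s)\|_{H^{0,m}}^2 .
\]
The embedding $H^{1,m}\subset X$ is compact, and $X\subset L^1\cap L^2$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem_pers}
If $u$ is a solution on $[0,T]$ with data in $\cH$, then $\sup_{[0,T]}\|(u,u_t)\|_{\cH}\le C\|(u_0,u_1)\|_{\cH}$, where $C$ depends on $u$ only through $T$ and $\sup_{[0,T]}\|u\|_{H^1}$.
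\end{lemma}

\begin{proof}
Let $\psi=\min\{e^{a|x|},j\}$ with $j\ge1$, so that $|\nabla\psi|\le a\psi$. By (A2) and the Gagliardo--Nirenberg inequality,
\[
\int\psi|u|^{p+1}\le\|u\|_{L^{p+1}}^{p-1}\|\psi^{1/2}u\|_{L^{p+1}}^2\le\frac14\int\psi|\nabla u|^2+C\int\psi u^2 .
\]
Hence $\int\psi(\en_0+(C+1)u^2)$ is comparable with $\int\psi(u_t^2+|\nabla u|^2+u^2)$. By \eqref{laws}, the latter also controls its time derivative. Apply Gronwall's inequality and let $j\to\infty$.
\end{proof}

All weights used below, and their derivatives, are $O(e^{a'|x|})$ with $a'<a$, locally in time. Lemma \ref{lem_pers} therefore justifies testing \eqref{id1}--\eqref{id3} against them, and shows that the weighted norms are continuous in time.

We recall from \cite{EK} that $H^1_\rho$ embeds compactly in $L^2_\rho\cap L^{p+1}_\rho$. The operator $\cL$ is self-adjoint in $L^2_\rho$, with compact resolvent and quadratic form $\int\rho(\kappa g^2-|\nabla g|^2)$. Its largest eigenvalue is $\mu$, with eigenfunction $1/\rho$. Write $\cS_M=\{\Phi\in\cS:\|\Phi\|_{H^1_\rho}^2\le M\}$.

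\begin{lemma}\label{lem_S}
(i) If $\Psi_s=\cL\Psi+f(\Psi)$ and $\|\Psi(s)\|_{H^1_\rho}^2\le M$ for all $s\in\R$, then $\|\Psi(s)\|_{W^{1,\infty}}\le C(M)$. The set $\cS_M$ is compact in $L^2_\rho\cap L^{p+1}_\rho\cap L^\infty$, and its elements tend to zero uniformly as $|y|\to\infty$.

(ii) If $\mu<0$, then $\cS_M$ is the disjoint union of four compact sets: $\{0\}$, its positive elements, its negative elements, and its sign-changing elements. If $\mu>0$, every nonzero element of $\cS$ changes sign.
\end{lemma}

\begin{proof}
(i) On a unit $s$-interval, undoing the scaling gives a solution of $U_\tau-\Delta U=f(U)$ that is bounded in $H^1\subset L^{p+1}$. Since $p+1>n(p-1)/2$, the usual iteration of heat kernel estimates gives the $W^{1,\infty}$ bound. The other statements follow from this bound and the compact embedding.

(ii) If $\mu<0$, testing the equation with $\Phi_\pm$ gives
\[
c\|\Phi_\pm\|_{L^{p+1}_\rho}^2\le\int\rho(|\nabla\Phi_\pm|^2-\kappa\Phi_\pm^2)=\|\Phi_\pm\|_{L^{p+1}_\rho}^{p+1}.
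\]
So each of $\Phi_\pm$ either vanishes or has norm bounded below. Together with the strong maximum principle, this gives the decomposition. If $\mu>0$, test with $1/\rho$ to get $\mu\int\Phi+\int f(\Phi)=0$.
\end{proof}

\begin{lemma}\label{lem_cpt}
Let $\theta_j\to\infty$, and let $(v_j,w_j)$ solve \eqref{sys} on $[\theta_j,\theta_j+T]$ with right-hand side $h_j$. Suppose that $E$ and $\|h_j\|_{H^{-1}}$ are uniformly bounded there. Then, along a subsequence, $v_j(\theta_j+\cdot)$ converges in $C([0,T];X)$ to a solution of $\Psi_s=\cL\Psi+h$, where $h$ is the weak limit of $h_j(\theta_j+\cdot)$. If $h_j=f(v_j)$, then $h=f(\Psi)$.
\end{lemma}

\begin{proof}
By \eqref{small}, $\eps w_j$ and $\delta w_j$ tend to zero uniformly in $H^{0,m}$. By \eqref{id4}, $\tilde v_j$ is uniformly Lipschitz in time with values in $H^{-2}$. Since $v_j$ takes values in a fixed compact subset of $X\cap L^{p+1}$, the Ascoli argument gives uniform convergence in that space. Now pass to the limit in \eqref{id4}.
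\end{proof}

\subsection{Weight functions}

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $B_{3/4}$, $\operatorname{supp}\chi\subset B_1$ and $|\nabla\chi|^2\le C\chi$. Let $\lambda=\sigma/5$. For an integer $k$ define
\[
R_k(s)=e^{\lambda k+(s-k)/2},\qquad
\omega_k(s,y)=\pi^{-n/2}\int\chi\Big(\frac{\xi}{R_k(s)}\Big)e^{\xi\cdot y-|\xi|^2}d\xi,\qquad
V_k=\frac{\nabla\omega_k}{\omega_k}.
\]
In the variables $(\tau,x)$, the function $\tau^{-n/2}\omega_k$ is a fixed superposition of the functions $e^{\xi\cdot x-\tau|\xi|^2}$ with $|\xi|\le e^{-(1/2-\lambda)k}$. Consequently $D\omega_k+\Delta\omega_k=\frac n2\omega_k$, and
\begin{equation}\label{transport}
\frac d{ds}\int\omega_kg=\int(\omega_kDg-g\Delta\omega_k).
\end{equation}

We use $\omega_k$ only for $s\in[k,k+L]$ and $k\ge k_0$. The number $L\ge5$ depends only on $p$ and is fixed in Lemma \ref{lem_conc}. The integer $k_0$ is large and independent of the solution; in particular $e^{-(1/2-\lambda)k_0}<a$. With $\eta_k=e^{-2\lambda k}$ we have, on this interval,
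\begin{equation}\label{eta}
R_k^{-2}+R_k^3e^{-\sigma s}\le C\eta_k .
\end{equation}
We write $\|g\|_k^2=\int\omega_k|g|^2$.

\begin{lemma}\label{lem_w}
For $k\ge k_0$ and $s\in[k,k+L]$ the following hold.
\begin{itemize}
\item[(i)] $|\partial^\alpha\omega_k|\le R_k^{|\alpha|}\omega_k$, the matrix $\nabla V_k$ is nonnegative, and $ce^{|y|}\le\omega_{k+1}\le\omega_k\le\rho$. As $k\to\infty$, $\omega_k\to\rho$ and $V_k\to y/2$, uniformly in $s$ and locally uniformly in $y$.
\item[(ii)] $\omega_k(\frac12\mathrm{Id}-\nabla V_k)\le C\eta_k\,\omega_{k-1}\mathrm{Id}$.
\item[(iii)] $\omega_k-\omega_{k+1}\le Ce^{-c/\eta_k}\omega_k^{(p+1)/2}$, and $\int(\omega_k-\omega_{k+1})(|\nabla g|^2-\kappa g^2)\ge0$.
\item[(iv)] $\|V_kg\|_k\le2\|\nabla g\|_k$. For each $\iota>0$ and all sufficiently large $k$,
\begin{equation}\label{poinc}
\|g\|_k^2\le\iota\int\omega_k(|\nabla g|^2+|g|^{p+1})+C(\iota).
\end{equation}
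\end{itemize}
\end{lemma}

\begin{proof}
Completing the square gives $\omega_k=\rho\phi_k$, where
\[
\phi_k=\pi^{-n/2}\int\chi\Big(\frac{\xi+y/2}{R_k}\Big)e^{-|\xi|^2}d\xi .
\]
Therefore
\begin{equation}\label{phi}
|1-\phi_k|+|\nabla\phi_k|\le Ce^{-cR_k^2}\qquad(|y|\le R_k).
\end{equation}
Also $R_k/R_{k-1}=e^{\lambda-1/2}<3/4$, so that $\chi(\cdot/R_{k-1})=1$ on the support of $\chi(\cdot/R_k)$.

(i) The vector $V_k$ and the matrix $\nabla V_k$ are the mean and the covariance of $\xi$ for the probability density proportional to $\chi(\xi/R_k)e^{\xi\cdot y-|\xi|^2}$. Hence $\nabla V_k\ge0$. The lower bound for the weight follows by integrating only over the unit ball centered at $2y/|y|$. The other claims follow from the definition and \eqref{phi}.

(ii) The left-hand side equals $\rho(\phi_k^{-1}\nabla\phi_k\otimes\nabla\phi_k-\nabla^2\phi_k)$. Differentiating $\chi$ gives $|\nabla^2\phi_k|\le CR_k^{-2}\phi_{k-1}$. The Schwarz inequality and $|\nabla\chi|^2\le C\chi$ give $|\nabla\phi_k|^2\le CR_k^{-2}\phi_k\phi_{k-1}$.

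(iii) For $|y|\le R_{k+1}$ use \eqref{phi} and $\omega_k\ge c$. The function $\omega_k$ is radial and convex, hence increasing in $|y|$. So $\omega_k\ge\frac12e^{R_{k+1}^2/4}$ for $|y|\ge R_{k+1}$, which gives the first inequality there too. Next, $\omega_k-\omega_{k+1}$ is a positive superposition of the functions $e^{\xi\cdot y}$ with $|\xi|\ge\frac34R_{k+1}\ge2\sqrt\kappa$. Each of them satisfies $\int e^{\xi\cdot y}|\nabla g|^2\ge\frac14|\xi|^2\int e^{\xi\cdot y}g^2$.

(iv) Since $\dv V_k\ge0$,
\[
\|V_kg\|_k^2\le\int g^2\Delta\omega_k=-2\int\omega_kg\,V_k\cdot\nabla g,
\]
which gives the first inequality. As $\log\omega_k$ is radial and convex, $|V_k|$ increases with $|y|$. For fixed $r$ and large $k$ we thus have $|V_k|\ge r/3$ outside $B_r$. Choose $r$ with $36/r^2\le\iota$. On $B_r$ use $g^2\le\iota|g|^{p+1}+C(\iota)$ and $\omega_k\le\rho$.
\end{proof}

We shall use \eqref{poinc} for finitely many values of $\iota$, and enlarge $k_0$ accordingly.

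\subsection{Energy estimates}

For a solution of \eqref{dw} define
\begin{gather*}
z_k=w+V_k\cdot\nabla v+\kappa v,\qquad P_k=\int\omega_k|v|^{p+1},\qquad
N_k=\eps\|w\|_k^2+\|\nabla v\|_k^2+\|v\|_k^2+P_k,\\
I_k=\frac12\|v\|_k^2,\qquad J_k=I_k+\eps\int\omega_kvw,\qquad
\cE_k=\int\omega_k(\en+\eps wV_k\cdot\nabla v)+\kappa J_k-2\kappa I_k .
\end{gather*}
The function $z_k$ approximates $v_s$, since
\begin{equation}\label{vs}
v_s=z_k+(y/2-V_k)\cdot\nabla v .
\end{equation}
By \eqref{small}, \eqref{eta} and Lemma \ref{lem_w} (i), (iv),
\begin{gather}
\cE_k=\int\omega_k\Big(\en-\frac\kappa2v^2\Big)+O(\eta_kN_k),\qquad
\eps\|z_k\|_k^2=\eps\|w\|_k^2+O(\eta_kN_k),\label{equiv}\\
\int\omega_k^{(p+1)/2}|v|^{p+1}\le C\|\omega_k^{1/2}v\|_{H^1}^{p+1}\le CN_k^{(p+1)/2}.\label{sob}
\end{gather}

\begin{lemma}\label{lem_en}
For $k\ge k_0$ and $s\in[k,k+L]$,
\begin{align}
I_k'&=\int\omega_kvz_k,\label{dI}\\
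J_k'&=\int\omega_k\big(\eps w^2-|\nabla v|^2+\kappa v^2+|v|^{p+1}\big)+O(\eta_kN_k),\label{dJ}\\
\cE_k'&\le-(1-C\eta_k)\|z_k\|_k^2+N_k,\label{rough}\\
\cE_k'&\le-\tfrac12\|z_k\|_k^2+C\eta_kN_{k-1}\qquad(k>k_0).\label{fine}
\end{align}
Moreover, for $s\in[k+1,k+2]$,
\begin{equation}\label{switch}
\cE_{k+1}\le\cE_k+C\eta_kN_k+Ce^{-c/\eta_k}N_k^{(p+1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. Apply \eqref{transport} to $v^2/2$ and integrate by parts to get \eqref{dI}. Applying it to \eqref{id3} gives \eqref{dJ}, with the remainder $\int((2\kappa\eps-\delta)\omega-\eps\Delta\omega)vw$.

From \eqref{id1},
\[
\frac d{ds}\int\omega\en=\int\omega\big[(2\kappa+1)\en-w^2-wV\cdot\nabla v\big]-\int\en\Delta\omega .
\]
From \eqref{id2} and $D\nabla\omega=\frac{n+1}2\nabla\omega-\nabla\Delta\omega$,
\begin{align*}
\frac d{ds}\int\eps w\nabla\omega\cdot\nabla v
={}&-\int\omega wV\cdot\nabla v-\int\nabla^2\omega(\nabla v,\nabla v)+\int(\en-\eps w^2)\Delta\omega\\
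&+\int w\big[((2\kappa+1)\eps-\delta)\nabla\omega-\eps\nabla\Delta\omega\big]\cdot\nabla v .
\end{align*}
The last integral is $O(\eta N)$. Add these two identities to $\kappa J'-2\kappa I'$. The terms $\en\Delta\omega$ cancel, and so do the terms $|v|^{p+1}$, because $(p+1)\kappa=2\kappa+1$. Using $\nabla^2\omega=\omega(V\otimes V+\nabla V)$ and
\[
-(w+V\cdot\nabla v)^2+\kappa^2v^2-2\kappa vz=-z^2,
\]
we arrive at
\[
\cE'=-\|z\|^2+\int\omega\big(\tfrac12\mathrm{Id}-\nabla V\big)(\nabla v,\nabla v)
+\big(2\kappa+\tfrac12\big)\eps\|w\|^2-\eps\int w^2\Delta\omega+O(\eta N).
\]
Here $\Delta\omega\ge0$ and $\eps\|w\|^2\le2\eps\|z\|^2+C\eps R^2N\le C\eta(\|z\|^2+N)$. Now $\nabla V\ge0$ gives \eqref{rough}, and Lemma \ref{lem_w} (ii) gives \eqref{fine}. Finally, \eqref{switch} follows from \eqref{equiv}, \eqref{sob} and Lemma \ref{lem_w} (iii).
\end{proof}

The functional $\cE_k$ is not coercive. The next lemma shows that it nevertheless controls a global solution. It is a quantitative form of the concavity argument of \cite{Le}.

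\begin{lemma}\label{lem_conc}
One can choose $L$, $k_0$ and $C$ such that, for every global solution, every $k\ge k_0$ and every $\theta_0\in[k,k+1]$,
\[
\int_{\theta_0}^{k+3}\big(N_k+\|z_k\|_k^2\big)ds\le CK,\qquad
K:=1+\cE_k(\theta_0)_++\eps(\theta_0)N_k(\theta_0).
\]
\end{lemma}

\begin{proof}
Drop the index $k$. Let $q=(p+3)/2\in(2,p+1)$ and fix $q_1\in(2,1+q/2)$; note that $q_1<q$. By \eqref{equiv} and \eqref{dJ},
\[
J'+q\cE=\Big(1+\frac q2\Big)\eps\|w\|^2+\Big(\frac q2-1\Big)\big(\|\nabla v\|^2-\kappa\|v\|^2\big)+\Big(1-\frac q{p+1}\Big)P+O(\eta N).
\]
By \eqref{poinc} and \eqref{equiv}, the right-hand side is at least $q_1\eps\|z\|^2+2c_1N-C$, where $c_1>0$ depends only on $p$. Put
\[
\Sigma(s)=\int_{\theta_0}^sN,\qquad Z(s)=\eps\|z(s)\|^2+\int_{\theta_0}^s\|z\|^2 .
\]
Inserting the integrated form of \eqref{rough}, we obtain on $[\theta_0,k+L]$
\begin{equation}\label{c1}
J'\ge q_1Z+2c_1N-q\Sigma-CK .
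\end{equation}
Since $|J|\le I+\sqrt\eps N$, another use of \eqref{poinc} gives
\begin{equation}\label{c2}
(1+q/c_1)|J|+I\le c_1N+C .
\end{equation}
Hence $(J-c_1\Sigma)'\ge(q/c_1)(J-c_1\Sigma)-CK$. At $s=\theta_0$ we have $J\ge-\frac12\eps^2\|w\|^2\ge-K$. It follows that
\begin{equation}\label{c3}
c_1\Sigma\le J+C(L)K .
\end{equation}
Combining \eqref{c1}--\eqref{c3}, we find a constant $C_1=C_1(L)$ with
\begin{equation}\label{c4}
J'\ge q_1Z+|J|+I-C_1K .
\end{equation}

We claim that $J\le2C_1K$ on $[\theta_0,k+4]$. Given this, \eqref{c3} bounds $\Sigma$. It also gives $J\ge-CK$, so integrating \eqref{c4} over $[k+3,k+4]$ bounds $\int_{\theta_0}^{k+3}\|z\|^2$. Thus the claim implies the lemma.

Suppose $J(\theta_1)>2C_1K$ for some $\theta_1\le k+4$. Then
\begin{equation}\label{c5}
J>0,\qquad J'\ge q_1Z+I+J/2\qquad\text{on }[\theta_1,k+L].
\end{equation}
In particular there is $\theta_2\in[\theta_1,\theta_1+1]$ with $I(\theta_2)\le J(\theta_1+1)$. Define
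\[
Y(s)=\eps(\theta_2)I(\theta_2)+\int_{\theta_2}^sJ .
\]
For $s\ge\theta_1+1$, \eqref{c5} yields
\begin{equation}\label{c6}
I(\theta_2)\le e^{-(s-\theta_1-1)/2}J(s),\qquad 0\le Y(s)\le3J(s).
\end{equation}
By \eqref{transport}, $\int\omega vw=I'-2\kappa I+\frac12\int v^2\Delta\omega$. Together with \eqref{small}, this gives
\[
J=I+\eps I'+O(\eta I)=I+(\eps I)'+O(\eta I).
\]
The second expression shows that $Y\ge\eps I+(1-C\eta)\int_{\theta_2}^sI$. The first one, with $|I'|\le\sqrt{2I}\,\|z\|$ and the Schwarz inequality, shows that
\[
J\le(1+C\eta)\Big(I(\theta_2)+\int_{\theta_2}^s|I'|+\eps|I'|\Big)\le(1+C\eta)\big(I(\theta_2)+\sqrt{2YZ}\big).
\]
Let $c_2=(q_1-2)/4$. By \eqref{c6} there is $L_1\ge1$, depending only on $p$, such that $q_1YZ\ge(1+c_2)J^2$ for $s\ge\theta_1+L_1$, provided $k_0$ is large. For such $s$,
\[
(Y/J)'=1-YJ'/J^2\le-c_2 .
\]
With $L=5+L_1+3/c_2$ this contradicts $0\le Y/J\le3$.
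\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{prop_ap}
Let $u$ be a global solution. There are times $s_k\in[k,k+1]$ such that, for $k>k_0$,
\begin{equation}\label{ap1}
N_k(s_k)+\int_{s_k}^{s_{k+1}}N_k\,ds\le C_2,\qquad N_k\le C_2(1+P_k)\ \text{ on }[s_k,s_{k+1}],
\end{equation}
and
\begin{equation}\label{ap2}
\sum_{k>k_0}\int_{s_k}^{s_{k+1}}\|z_k\|_k^2\,ds\le C_2 .
\end{equation}
The constant $C_2$ depends on $u$ only through an upper bound for $N_{k_0}(k_0)$. Moreover,
\begin{equation}\label{ap3}
\sup_{k\ge k_0+2}\ \sup_{k\le s\le k+1}N_k(s)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Start with $s_{k_0}=k_0$. Given $s_k$, let $K_k$ be the number $K$ of Lemma \ref{lem_conc} for $\theta_0=s_k$. That lemma allows us to choose $s_{k+1}\in[k+1,k+2]$ with
\begin{equation}\label{good}
N_{k+1}(s_{k+1})\le N_k(s_{k+1})\le CK_k .
\end{equation}
Since $|\cE_k|\le CN_k$, we get $K_{k+1}\le CK_k$. Thus $K_k$ grows at most exponentially, whereas $e^{-c/\eta_k}$ decays doubly exponentially. Hence
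\begin{equation}\label{dbl}
\sum_ke^{-c/\eta_k}K_k^{(p+1)/2}\le CK_{k_0}^{(p+1)/2}.
\end{equation}
For $k>k_0$ we have $[s_k,s_{k+1}]\subset[s_{k-1},k+2]$. So \eqref{fine}, and Lemma \ref{lem_conc} for the index $k-1$, give
\begin{equation}\label{step}
\cE_k(s)+\frac12\int_{s_k}^s\|z_k\|_k^2\le\cE_k(s_k)+C\eta_kK_{k-1}\qquad(s_k\le s\le s_{k+1}).
\end{equation}
At $s=s_{k+1}$ we change the weight by \eqref{switch} and \eqref{good}. Summing and using \eqref{dbl}, we find
\begin{equation}\label{sum}
\cE_{k+1}(s_{k+1})+\frac12\sum_{j=k_0+1}^k\int_{s_j}^{s_{j+1}}\|z_j\|_j^2\le C(K_{k_0})+C\sum_{j=k_0}^k\eta_jK_j .
\end{equation}
Also $K_{k+1}\le1+\cE_{k+1}(s_{k+1})_++C\eta_kK_k$ by \eqref{good}. Since $\sum\eta_j<\infty$, the discrete Gronwall inequality bounds $K_k$.

The first part of \eqref{ap1} follows. In particular $\cE_k(s_k)$ is bounded below, and \eqref{sum} gives \eqref{ap2}. By \eqref{step}, $\cE_k$ is bounded above on $[s_k,s_{k+1}]$. With \eqref{equiv} and \eqref{poinc}, this gives the second part of \eqref{ap1}.

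It remains to prove \eqref{ap3}. From \eqref{vs}, \eqref{ap1}, \eqref{ap2} and Lemma \ref{lem_w} (i),
\begin{equation}\label{slow0}
\lim_{k\to\infty}\int_{s_k}^{s_{k+1}}\|v_s\|_{L^2(B_r)}^2\,ds=0\qquad\text{for every }r>0.
\end{equation}
Let $M=C_2(C_2+3)$. Suppose that $N_k$ reaches $M$ on $[s_k,s_{k+1}]$ for infinitely many $k$, say at $s=\theta_k$. By \eqref{sob} and $\omega_k\ge ce^{|y|}$, we can fix $r$ such that the region $|y|\ge r$ contributes at most $1/2$ to $P_k(\theta_k)$. On $B_r$, the functions $v(\theta_k)$ and $v(s_k)$ are bounded in $H^1$. Their difference tends to zero in $L^2(B_r)$ by \eqref{slow0}, and so in $L^{p+1}(B_r)$ by (A2). As $\omega_k\to\rho$ on $B_r$, we obtain $P_k(\theta_k)\le P_k(s_k)+1$ for large $k$. Then \eqref{ap1} gives $N_k(\theta_k)\le C_2(C_2+2)<M$, a contradiction.

Thus $N_k$ is bounded on $[s_k,s_{k+1}]$ uniformly in $k$. Since $N_k\le N_{k-1}$ on $[k,s_k]$, \eqref{ap3} follows.
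\end{proof}

\subsection{Convergence to the set of profiles}

By \eqref{ap3} and $\omega_k\ge ce^{|y|}$, the quantity $E(s)$ is bounded. This gives \eqref{decay} and shows that the orbit of $v$ is precompact in $X\cap L^{p+1}$. Hence $\Omega(u)$ is nonempty, compact and connected in that space, and \eqref{conv} holds. By \eqref{slow0} and the bound in $H^{1,m}$,
\begin{equation}\label{slow}
\lim_{s\to\infty}\sup_{0\le\theta\le T}\|v(s+\theta)-v(s)\|_X=0\qquad\text{for every }T>0.
\end{equation}
By Lemma \ref{lem_cpt}, every $\Phi\in\Omega(u)$ therefore solves $\cL\Phi+f(\Phi)=0$. Since $\omega_k\to\rho$ locally uniformly, $\|\Phi\|_{H^1_\rho}^2$ does not exceed the supremum $M$ in \eqref{ap3}. So $\Omega(u)\subset\cS_M$.

If $\mu<0$, the connected set $\Omega(u)$ lies in one of the four classes of Lemma \ref{lem_S}. Thus either (b) holds or $v(s)\to0$ in $X\cap L^{p+1}$. Clearly (a) and (b) exclude each other, and it remains to derive (a) when $v\to0$.

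\subsection{The Gaussian profile}

We use the weak norm $\|g\|_*=\sup_\xi\langle\xi\rangle^{-2}|\hat g(\xi)|\le C\|g\|_X$.

\begin{lemma}\label{lem_poly}
Let $(v,w)$ solve \eqref{sys} in one of the following situations:
\begin{itemize}
\item[(I)] it comes from a global solution of \eqref{dw}, and $\|v(s)\|_{L^{p+1}}\to0$;
\item[(II)] it comes from the difference of two solutions of \eqref{dw}, and $\|h\|_{H^{0,m+1}}\le M_0\|v\|_{H^{1,m}}$ on the interval considered.
\end{itemize}
Then there are $s_*$ and $C$ such that, for $s\ge\theta_0\ge s_*$,
\begin{equation}\label{poly}
E(s)\le Ce^{-n(s-\theta_0)}E(\theta_0)+C\int_{\theta_0}^se^{-n(s-\theta)}\|v(\theta)\|_*^2\,d\theta .
\end{equation}
In case (II), $s_*$ and $C$ depend on the solutions only through $M_0$.
\end{lemma}

\begin{proof}
Let $\psi=\langle y\rangle^{2m}$ and $H=\int\psi(\frac12v^2+\eps vw+\iota\en)$, with $\iota>0$ small. In case (II) we omit $F$ from $\en$, and \eqref{id1} then holds with the extra term $wh$. In case (I),
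\[
\int\psi|v|^{p+1}\le C\|v\|_{L^{p+1}}^{p-1}\|v\|_{H^{1,m}}^2=o(1)E .
\]
In both cases $H\sim E$ for large $s$, and $H\ge\frac12\|v\|_{H^{0,m}}^2-o(1)E$. We apply
\[
\frac d{ds}\int\psi g=\int\psi\Big(Dg-\Big(m+\frac n2\Big)g+m\langle y\rangle^{-2}g\Big)
\]
to \eqref{id1} and \eqref{id3}. The terms $\iota w\nabla v\cdot\nabla\psi$ and $\iota\psi wh$ are estimated by Young's inequality against $-\iota\psi w^2$. In case (II) we also use $|\int\psi vh|\le\|v\|_X\|h\|_{H^{0,m+1}}$. For large $s$ this gives
\begin{align*}
H'+\Big(m+\frac n2-2\kappa\Big)H\le{}&-\frac\iota2\|w\|_{H^{0,m}}^2-\|\nabla v\|_{H^{0,m}}^2\\
&+C\iota\|v\|_{H^{1,m}}^2+C\|v\|_{H^{1,m}}\|v\|_X+o(1)E,
\end{align*}
with $C$ independent of $\iota$. Since $m+n/2-2\kappa\ge n+1$, a small $\iota$ yields
\[
H'+nH\le-\tfrac14\|v\|_{H^{1,m}}^2+C\|v\|_X^2 .
\]
By the compactness of $H^{1,m}\subset X$ and Ehrling's lemma, the right-hand side is at most $C\|v\|_*^2$. Integration gives \eqref{poly}.
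\end{proof}

Now let $\mu<0$ and $v\to0$. By \eqref{poly}, $E(s)\to0$. The formula
\begin{equation}\label{mehler}
\widehat{e^{s\cL}g}(\xi)=e^{\mu s}e^{-(1-e^{-s})|\xi|^2}\hat g(e^{-s/2}\xi)
\end{equation}
shows that $\|e^{s\cL}g\|_*\le e^{\mu s}\|g\|_*$. Moreover,
\[
\|\tilde v-v\|_*+\|f(v)-\eps\Delta w-\delta w\|_*\le C\big(e^{-\sigma s}E^{1/2}+E^{p/2}\big).
\]
Put $\Theta(s)=\sup_{\theta_0\le\theta\le s}e^{-\mu(\theta-\theta_0)}E(\theta)^{1/2}$. We insert Duhamel's formula for \eqref{id4} in \eqref{poly}. Since $-n/2<\mu<0$, we obtain
\begin{equation}\label{boot}
\Theta\le CE(\theta_0)^{1/2}+Ce^{-\sigma\theta_0}\Theta+C\Theta^p .
\end{equation}
For large $\theta_0$, a continuity argument gives $E(s)\le Ce^{2\mu s}$.

Let $\varphi(s,\xi)$ be the Fourier transform of $e^{-\mu s}\tilde v(s)$. It is bounded and Lipschitz in $\xi$, uniformly in $s$, because $m>n/2+1$. The source term in \eqref{id4} is now $O(e^{(\mu-c)s})$ in the norm $\|\cdot\|_*$. Hence $\varphi(s,0)$ converges exponentially to a number $\alpha^*$, which is also the limit of $\int u\,dx=e^{-\mu s}\int v\,dy$. Duhamel's formula on $[s/2,s]$ and \eqref{mehler} give
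\[
\varphi(s,\xi)=e^{-(1-e^{-s/2})|\xi|^2}\varphi(s/2,e^{-s/4}\xi)+O(\langle\xi\rangle^2e^{-cs})
=\alpha^*e^{-|\xi|^2}+O(\langle\xi\rangle^2e^{-cs}).
\]
Thus $e^{-\mu s}v(s)-\alpha^*G(1)$ decays exponentially in $\|\cdot\|_*$ and is bounded in $H^1$. Splitting into low and high frequencies shows that it decays exponentially in $L^2$. In the original variables this is (a), and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}

Throughout this section we assume (A4).

\subsection{Uniform bounds and open sets}

Following \cite{Ca}, we use
\begin{equation}\label{caz}
\|g\|_{L^{2p}}^{2p}\le C\big(1+\|g\|_{H^1}^2+\|g\|_{L^{p+1}}^{p+1}\big)^3 .
\end{equation}
For $n\ge3$ this is the Sobolev inequality, since $p\le3$. For $n=2$ it follows from $\|g\|_{L^{2p}}^{2p}\le C\|g\|_{L^{p+1}}^{p+1}\|\nabla g\|_{L^2}^{p-1}$ and $p\le5$. For $n=1$ it follows from $\|g\|_{L^\infty}^{p+3}\le C\|g\|_{L^{p+1}}^{p+1}\|g'\|_{L^2}^2$.

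\begin{proposition}\label{prop_unif}
For global solutions with data in a bounded subset of $\cH$, the norm $\sup_{[0,T]}\|(u,u_t)\|_{\cH}$ is uniformly bounded for each $T$, and so is the supremum in \eqref{ap3}. If $u_0\neq0$, then $A(u_0,u_1)\in\cB$ for all large $A$.
\end{proposition}

\begin{proof}
The energy $H(t)=\int\en_0\,dx$ is nonincreasing. Put
\begin{gather*}
K=1+H(0)_++\|u_0\|_{L^2}^2+\|u_1\|_{L^2}^2,\qquad Y=K+\tfrac12\|u\|_{L^2}^2,\\
P=\|u\|_{L^{p+1}}^{p+1},\qquad N=\|(\nabla u,u_t)\|_{L^2}^2+P .
\end{gather*}
With $q,q_1$ as in Lemma \ref{lem_conc}, and primes denoting $t$-derivatives,
\begin{equation}\label{vir}
Y''+bY'\ge q_1\|u_t\|_{L^2}^2+cN-qK .
\end{equation}
Since $(Y')^2\le2Y\|u_t\|_{L^2}^2$, the ratio $g=Y'/Y$ satisfies $g'\ge(q_1/2-1)g^2-bg-q$. As $g$ stays finite on $[0,T+1]$, we must have $g\le C(T)$ on $[0,T]$. Hence $Y$ and $Y'$ are at most $C(T)K$ there, and \eqref{vir} gives
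\begin{equation}\label{intN}
\int_0^TN\,dt\le C(T)K .
\end{equation}
Next, $N\le C(K+P)$ because $H\le K$. So \eqref{caz} gives $|P'|\le C\|u_t\|_{L^2}\|u\|_{L^{2p}}^p\le C(T)(K+P)^2$. By \eqref{intN} and Gronwall's inequality, $P$ and $N$ are bounded on $[0,T]$. Lemma \ref{lem_pers} gives the first assertion.

In particular $N_{k_0}(k_0)$ is uniformly bounded, and so is $C_2$ in Proposition \ref{prop_ap}. By \eqref{transport}, $dP_k/ds=(p+1)\int\omega_kf(v)z_k$. Apply \eqref{caz} to $\omega_k^{1/(2p)}v$, using $\omega_k\ge c$ and Lemma \ref{lem_w} (iv). On $[s_k,s_{k+1}]$ we get
\[
\Big|\frac{dP_k}{ds}\Big|\le C\|z_k\|_k(1+N_k)^{3/2}\le C\big(1+\|z_k\|_k^2+N_k\big)(1+P_k).
\]
Now \eqref{ap1}, \eqref{ap2} and Gronwall's inequality give the uniform version of \eqref{ap3}.

Finally, for the data $A(u_0,u_1)$ with large $A$ we have $K\le CA^2$, while $N(t)\ge-H(0)\ge cA^{p+1}$. This is incompatible with \eqref{intN}, so the solution is not global.
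\end{proof}

By this proposition and continuous dependence, a limit of global data is global. Part (i) of Theorem \ref{thm2} follows.

Let $\mu<0$. Since $m\ge\kappa$, we have $\|f(v)\|_{H^{0,m+1}}\le C\|v\|_{H^{1,m}}^p$. As long as $E$ is small, Lemma \ref{lem_poly} (II) therefore applies to $v-0$ with $M_0=1$, and \eqref{boot} holds with constants independent of the solution. So any solution for which $E$ is sufficiently small at one sufficiently late time is global and satisfies (a). Consequently $\cD$ is open and contains $0$. As $\cD$ and $\cB$ are disjoint open sets,
\begin{equation}\label{bdry}
\partial\cD\cup\partial\cB\subset\cT .
\end{equation}
Every ray with $u_0\ne0$ starts in $\cD$ and ends in $\cB$, so it meets $\partial\cD$.

\subsection{The linearized flow}

Fix an open ball $\cO\subset\cH$ centered at $0$. Let $M$ bound \eqref{ap3} for all global solutions with data in $\cO$. We let $\cU$ be one of the following compact sets:
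\begin{itemize}
\item if $\mu<0$, either the positive elements of $\cS_M$, or its sign-changing elements;
\item if $\mu>0$, the whole of $\cS_M$.
\end{itemize}
For $\Phi\in\cU$, let $S_\Phi(s)$ be the semigroup generated by $\cL_\Phi=\cL+p|\Phi|^{p-1}$. The largest eigenvalue $\gamma_\Phi$ of $\cL_\Phi$ in $L^2_\rho$ is simple and has a positive normalized eigenfunction $\zeta_\Phi$. We have $\gamma_\Phi>0$. Indeed, $(\cL_\Phi\Phi,\Phi)_{L^2_\rho}=(p-1)\int\rho|\Phi|^{p+1}$, and $\gamma_0=\mu$. By Lemma \ref{lem_S}, $\gamma_\Phi$ and $\zeta_\Phi$ are continuous on $\cU$, and both $\gamma_\Phi$ and the spectral gap have positive lower bounds there.

\begin{lemma}\label{lem_lin}
There are bounded linear functionals $\ell_\Phi$ on $X$, continuous in $\Phi\in\cU$ and positive on nonzero nonnegative functions, such that
\[
\|e^{-\gamma_\Phi s}S_\Phi(s)g-\ell_\Phi(g)\zeta_\Phi\|_X\le Ce^{-cs}\|g\|_X\qquad(\Phi\in\cU,\ s\ge0).
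\]
\end{lemma}

\begin{proof}
Let $S^\flat_\Phi$ be generated by $\cL_\Phi-\Lambda1_{B_\Lambda}$. Its trajectories satisfy
\[
\frac d{ds}\|g\|_X^2\le\int\langle y\rangle^{2m-2}\Big(2\kappa-\frac n2-m+1+C\langle y\rangle^{-2}+2p|\Phi|^{p-1}-2\Lambda1_{B_\Lambda}\Big)g^2 .
\]
By Lemma \ref{lem_S} (i), we can fix $\Lambda$ so large that $\|S_\Phi^\flat(s)\|_{X\to X}\le e^{-s}$ for all $\Phi\in\cU$. In the formula
\[
S_\Phi(s)g=S_\Phi^\flat(s)g+\Lambda\int_0^sS_\Phi(s-\theta)1_{B_\Lambda}S_\Phi^\flat(\theta)g\,d\theta,
\]
multiplication by $1_{B_\Lambda}$ maps $X$ to $L^2_\rho\subset X$. So the spectral theorem applies to $S_\Phi(s-\theta)$, and gives the estimate with
\[
\ell_\Phi(g)=\Lambda\int_0^\infty e^{-\gamma_\Phi\theta}\big(1_{B_\Lambda}S_\Phi^\flat(\theta)g,\zeta_\Phi\big)_{L^2_\rho}d\theta .
\]
Continuity and positivity follow from this expression.
\end{proof}

\subsection{An invariant cone}

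Consider two global solutions with data in $\cO$. Write $(\bar v,\bar w)=(v_2-v_1,w_2-w_1)$, and let $\bar E$ be the quantity $E$ for this pair. It solves \eqref{sys} with $h=f(v_2)-f(v_1)$, and
\[
\|h\|_{H^{0,m+1}}\le C\big\|\langle y\rangle^\kappa(|v_1|+|v_2|)\big\|_{L^{2p}}^{p-1}\|\langle y\rangle^m\bar v\|_{L^{2p}}\le C\|\bar v\|_{H^{1,m}} .
\]
By Lemma \ref{lem_poly} and Gronwall's inequality, there is $C_0$ such that, for large $s$ and all $T\geq0$,
\begin{equation}\label{diff}
\bar E(s+T)\le C_0\bar E(s)+C_0\sup_{[s,s+T]}\|\bar v\|_X^2,\qquad \sup_{[s,s+T]}\bar E\le C(T)\bar E(s).
\end{equation}
Fix $K$ with $K^2>5C_0$ and $K\ge\|\chi\|_{H^{1,m}}/\|\chi\|_X$. The set
\[
\Gamma=\{g:\ \|g\|_X=1,\ \|g\|_{H^{1,m}}\le K,\ \|g_-\|_X\le\nu\}
\]
is compact in $X$. By compactness and Lemma \ref{lem_lin}, we can fix $\nu>0$ so small that
\begin{equation}\label{ell}
\ell_\Phi(g)\ge c_0>0\qquad(g\in\Gamma,\ \Phi\in\cU).
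\end{equation}
We write $v_1\prec v_2$ at time $s$ if
\[
\bar v(s)\ne0,\qquad \bar E(s)\le K^2\|\bar v(s)\|_X^2,\qquad \|\bar v(s)_-\|_X\le\nu\|\bar v(s)\|_X .
\]

\begin{lemma}\label{lem_cone}
There are $T,r,s^*>0$ with the following property. Suppose that $v_1\prec v_2$ at a time $s\ge s^*$, and that on $[s,s+T]$ both $v_1$ and $v_2$ stay within $X$-distance $11r$ of the same $\Phi\in\cU$. Then $v_1\prec v_2$ at time $s+T$, and $\|\bar v(s+T)\|_X\ge2\|\bar v(s)\|_X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_lin} and \eqref{ell}, we can fix $T$ such that, for all $g\in\Gamma$ and $\Phi\in\cU$, the function $\Psi(\theta)=S_\Phi(\theta)g$ satisfies
\begin{equation}\label{Psi}
\|\Psi(T)\|_X\ge K+3,\qquad \sup_{[0,T]}\|\Psi\|_X\le2\|\Psi(T)\|_X,\qquad \|\Psi(T)_-\|_X\le\frac\nu2\|\Psi(T)\|_X .
\end{equation}
Suppose the lemma fails for this $T$ along a sequence with $r\to0$ and $s\to\infty$. We may assume that the profiles converge to some $\Phi\in\cU$. Divide $(\bar v,\bar w)$ by $\|\bar v(s)\|_X$. By \eqref{diff} and Lemma \ref{lem_cpt}, a subsequence of $\bar v(s+\cdot)$ converges in $C([0,T];X)$ to a function $\Psi$ with $\Psi(0)\in\Gamma$.

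The right-hand side of the equation is $\bar v\int_0^1f'(v_1+\theta(v_2-v_1))\,d\theta$. It is bounded in $L^2$ and converges locally in measure to $p|\Phi|^{p-1}\Psi$, hence also weakly. By uniqueness for the linear heat equation, $\Psi(\theta)=S_\Phi(\theta)\Psi(0)$. Now \eqref{diff} and \eqref{Psi} give
\[
\limsup\bar E(s+T)\le C_0K^2+4C_0\|\Psi(T)\|_X^2<K^2\|\Psi(T)\|_X^2 .
\]
Together with \eqref{Psi}, this shows that both conclusions hold far along the sequence, a contradiction.
\end{proof}

We decrease $r$, if necessary, so that it is smaller than the distance from $\cU$ to $\cS_M\setminus\cU$. For integers $j\ge s^*$, let $\cA_j$ be the set of global data in $\cO$ such that
\[
\min_{\Phi\in\cU}\ \sup_{[s,s+T]}\|v-\Phi\|_X\le r\qquad\text{for all }s\ge j .
\]
Each $\cA_j$ is closed in $\cO$. By Theorem \ref{thm1} and \eqref{slow}, $\bigcup_j\cA_j$ is exactly the set of global data in $\cO$ with $\Omega(u)\subset\cU$.

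Fix $j$ and $d_0\in\cA_j$. For data $d$ near $d_0$ and small $\vartheta\in\R$, define $d^\vartheta$ as follows: solve up to $s=j$, add $(\vartheta\chi,0)$ to $(v,w)$, and solve back to $t=0$. By local well-posedness, $d^\vartheta\in\cO$ is continuous in $(d,\vartheta)$, and $d^0=d$. If $\vartheta_1<\vartheta_2$, the choice of $K$ shows that the corresponding solutions satisfy $v_1\prec v_2$ at time $j$.

\begin{lemma}\label{lem_curve}
(i) If $d^{\vartheta_1},d^{\vartheta_2}\in\cA_j$ and $|\vartheta_1-\vartheta_2|\,\|\chi\|_X\le8r$, then $\vartheta_1=\vartheta_2$.

(ii) $d_0^\vartheta\in\cB$ for all sufficiently small $\vartheta>0$.
\end{lemma}

\begin{proof}
(i) Suppose $\vartheta_1<\vartheta_2$. After time $j$, each solution moves by at most $2r$ in $X$ on any interval of length $T$. Assume that $v_1\prec v_2$ at a time $s\ge j$ and that $\|\bar v(s)\|_X\le8r$. Then Lemma \ref{lem_cone} applies and gives
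\[
2\|\bar v(s)\|_X\le\|\bar v(s+T)\|_X\le\|\bar v(s)\|_X+4r .
\]
Hence $\|\bar v(s)\|_X\le4r$ and $\|\bar v(s+T)\|_X\le8r$. By induction, the positive numbers $\|\bar v(j+iT)\|_X$ are bounded and at least double at each step, which is impossible.

(ii) Let $v$ and $v^\vartheta$ correspond to $d_0$ and $d_0^\vartheta$. Suppose that $v^\vartheta$ is global along a sequence $\vartheta\downarrow0$.

\emph{Step 1: a limiting orbit.} Let $i(\vartheta)$ be the first $i\ge0$ such that $\|v^\vartheta-v\|_X$ exceeds $r$ somewhere on $[j+iT,j+(i+1)T]$. Before that interval, Lemma \ref{lem_cone} applies at each step. So $i(\vartheta)$ is finite, and $v\prec v^\vartheta$ at the times $j+iT$ with $i\le i(\vartheta)$. By continuous dependence, $i(\vartheta)\to\infty$.

Translate time by $j+i(\vartheta)T$ and apply Lemma \ref{lem_cpt} and \eqref{slow}. Along a subsequence, locally uniformly on $\R$, $v$ converges to some $\Phi\in\cU$. Likewise $v^\vartheta$ converges to a solution $\Phi+Z$ of $\Psi_s=\cL\Psi+f(\Psi)$ that is bounded in $H^1_\rho$. By Lemma \ref{lem_S},
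\begin{equation}\label{Zeq}
Z_s=\cL Z+WZ,\qquad W=\int_0^1f'(\Phi+\theta Z)\,d\theta\in L^\infty(\R\times\R^n).
\end{equation}
Since $\sup_{[0,T]}\|Z\|_X\ge r$, forward uniqueness gives $Z(s)\ne0$ for $s\le0$. For $i\ge0$ we have
\[
Z(-iT)/\|Z(-iT)\|_X\in\Gamma,\qquad \|Z(-iT)\|_X\le2^{-i}r .
\]
So $Z(s)\to0$ in $X$ as $s\to-\infty$. By the $W^{1,\infty}$ bound, $W(s)\to p|\Phi|^{p-1}$ in $L^\infty$.

\emph{Step 2: $Z$ is positive.} Let $\iota>0$, and let $T'$ be a multiple of $T$. Denote by $\Pi_i$ the solution operator of \eqref{Zeq} from time $-(i+1)T'$ to time $-iT'$, multiplied by $e^{-\gamma_\Phi T'}$. It preserves order. By Lemma \ref{lem_lin}, if $T'$ is large and then $i$ is large,
\[
\|\Pi_ig-\ell_\Phi(g)\zeta_\Phi\|_X\le\iota\|g\|_X\qquad(g\in X).
\]
Take $g=Z(-(i+1)T')$ and put
\[
g^\circ=g_--\frac{\ell_\Phi(g_-)}{\ell_\Phi(g_+)}\,g_+ .
\]
By \eqref{ell}, we have $-g\le g^\circ$ and $\|g^\circ\|_X\le C\|g_-\|_X$. Also $\ell_\Phi(g^\circ)=0$. Therefore
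\[
\|(\Pi_ig)_-\|_X\le\|\Pi_ig^\circ\|_X\le C\iota\|g_-\|_X,\qquad
\|\Pi_ig\|_X\ge(c_0\|\zeta_\Phi\|_X-\iota)\|g\|_X .
\]
For small $\iota$, the ratio $\|Z_-\|_X/\|Z\|_X$ is thus at least halved at every step with large $i$. It never exceeds $1$, and we may start arbitrarily far in the past. Hence $Z(-iT')\ge0$ for all large $i$. By the strong maximum principle, $Z>0$ everywhere.

\emph{Step 3: contradiction.} If $\Phi=0$, then $\mu>0$ and $\frac d{ds}\int Z\ge\mu\int Z$, which contradicts the bound in $L^2_\rho$. Otherwise $\Phi_+\ne0$, by the choice of $\cU$ and Lemma \ref{lem_S}. Kato's inequality gives $\cL\Phi_+\ge-\Phi_+^p$, and $W\ge p\Phi^{p-1}$ where $\Phi>0$. Hence
\[
\frac d{ds}\int\rho\Phi_+Z\ge(p-1)\int\rho\Phi_+^pZ>0 .
\]
The quantity $\int\rho\Phi_+Z$ is positive, increasing and bounded. So $\int\rho\Phi_+^pZ\to0$ along a sequence $s\to\infty$. Any weak limit of $Z$ in $L^2_\rho$ along this sequence is nonnegative and vanishes on $\{\Phi>0\}$. Then $\int\rho\Phi_+Z\to0$ along a subsequence, which is impossible.
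\end{proof}

\subsection{Completion of the proof}

Let $d_0\in\cT$ if $\mu<0$, and let $d_0$ be any global datum if $\mu>0$. Choose $\cO$ containing $d_0$. After replacing $u$ by $-u$ if necessary, $\Omega(u)$ lies in one of the sets $\cU$, so $d_0\in\cA_j$ for some $j$. By Lemma \ref{lem_curve} (ii), $d_0\in\partial\cB$. With \eqref{bdry}, this proves parts (ii) and (iv).

For part (iii), let $\cU$ be the set of sign-changing elements of $\cS_M$. We claim that $\cA_j\cap\partial\cD$ is nowhere dense in $\partial\cD$. If not, there are $d_0\in\partial\cD$ and an open set $\cO'\subset\cO$ containing $d_0$ such that $\cO'\cap\partial\cD\subset\cA_j$.

Since $\cU=-\cU$, Lemma \ref{lem_curve} (ii) applies to both $d_0$ and $-d_0$. So we can fix $\vartheta_0>0$, with $\vartheta_0\|\chi\|_X\le4r$, such that
\[
d^{\pm\vartheta_0}\in\cB,\qquad d^\vartheta\in\cO'\quad(|\vartheta|\le\vartheta_0)
\]
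holds for $d=d_0$. As $\cB$ and $\cO'$ are open, it also holds for some $d\in\cD$ close to $d_0$. The curve $\vartheta\mapsto d^\vartheta$ then meets $\partial\cD$ at a negative and at a positive value of $\vartheta$. Both points belong to $\cA_j$, contrary to Lemma \ref{lem_curve} (i). The claim follows.

Taking the union over $j$ and over balls $\cO$ of integer radius, we see that the data with sign-changing limit profiles form a meager subset of the complete metric space $\partial\cD$. For every other datum in $\partial\cD\subset\cT$, Lemma \ref{lem_S} shows that $\Omega(u)$ consists only of positive profiles or only of negative ones. Thus $\Omega(u)=\{Q\}$ or $\Omega(u)=\{-Q\}$, and \eqref{conv} gives (iii). \qed

\end{document}
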